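\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\dL}{\dim_{\mathrm{L}}}
\newcommand{\dML}{\dim_{\mathrm{ML}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Joint dimension spectra]{Joint dimension spectra:\\ a complete classification and sharp H\"older distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Yu associated three functions of $\theta\in(0,1)$ with a metric space: the Assouad spectrum, the lower spectrum and the modified lower spectrum. We determine exactly which triples of functions are the three spectra of a single compact subset of $\R^d$, and we prescribe the lower, modified lower, box and Assouad dimensions at the same time. The answer is a system of linear inequalities. It contains the known classifications of Assouad spectra and of lower spectra, and shows that these two spectra constrain each other.

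We also describe the possible modified lower spectra explicitly, and we determine which pairs of Assouad spectra, and which pairs of lower spectra, belong to a set and its image under a bi-H\"older map with given exponents. This yields the optimal form of the distortion estimate of Fraser and Yu for the Assouad dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Joint dimension spectra, summary of results, and organisation of paper}

The Assouad and lower dimensions record the densest and the sparsest behaviour of a set, over all locations and all pairs of scales $r<R$. Fraser and Yu \cite{FY} refined them by imposing the relation $r=R^{1/\theta}$. This produces the Assouad spectrum and the lower spectrum, and maximising the latter over subsets produces the modified lower spectrum. The spectra have since been used in the study of spherical maximal functions \cite{RS}, quasiconformal maps \cite{CT1,CT2} and spirals \cite{Fspiral}; see \cite{Fbook} for a general account.

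The basic results of \cite{FY} are inequalities. They bound the spectra by the classical dimensions, compare their values at different parameters, and control their distortion under bi-H\"older maps. One would like a complete list of such inequalities. Two cases of this problem have been solved. Rutar \cite{R} classified the Assouad spectra of subsets of $\R^d$, and Banaji, Chen, Rutar and Wang \cite{BCRW} classified the lower spectra. Orgov\'anyi and Rutar \cite{OR} gave a second proof of Rutar's theorem by classifying two-scale branching functions. These classifications treat one spectrum at a time. As far as we know, it has remained open which lower spectra can accompany a given Assouad spectrum, and which functions are modified lower spectra.

We solve the problem for all three spectra together. To indicate the form of the answer, write $a(\theta)=(1-\theta)\dA^\theta F$ and $l(\theta)=(1-\theta)\dL^\theta F$. Our main results are as follows.
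\begin{enumerate}
\item A pair of non-negative functions $(l,a)$ comes from a compact set $F\subset\R^d$ if and only if $a$ is non-increasing, $a(\theta)\leq d(1-\theta)$, and both
\[
l(\lambda\theta)-\theta l(\lambda)\qquad\text{and}\qquad a(\lambda\theta)-\theta a(\lambda)
\]
lie in $[l(\theta),a(\theta)]$ for all $\lambda,\theta$, see Corollary \ref{pairs}.
\item More generally, we classify the three spectra jointly with the lower, modified lower, lower box, upper box and Assouad dimensions, see Theorem \ref{main}. These are all the quantities appearing in the bounds of \cite[Section 3]{FY}.
\item The modified lower spectra are characterised by one explicit family of inequalities. They form a strictly larger class than the lower spectra, see Theorem \ref{MLthm} and Example \ref{MLex}.
\end{enumerate}
We also settle the corresponding problem for mappings.
\begin{enumerate}
\item For the Assouad spectrum, and separately for the lower spectrum, the bi-H\"older inequalities of \cite[Proposition 4.7]{FY} are the only constraints linking a set to its image. This holds even for homeomorphisms of the whole cube, see Theorem \ref{holder}.
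\item Given the Assouad spectrum of a set, we find the largest possible Assouad spectrum and the smallest possible Assouad dimension of a bi-H\"older image, see Corollary \ref{optimal}.
\end{enumerate}

The necessity of our conditions comes from covering arguments of the kind used in \cite{FY}, and the main work is in the constructions. From \cite{R,OR,BCRW}, which build on \cite{BR}, we take the use of logarithmic scales and the idea of realising a spectrum by homogeneous pieces that start at many different scales. The additional ingredient is a tree in which the pieces have finite lifetimes and are continually restarted. A subset cannot avoid the restarts, which lets us compute the modified lower spectrum. The mixed inequalities in (1) are exactly what is needed for the restarts to leave the Assouad spectrum unchanged. The construction is in Section \ref{ConstrSect}, and Section \ref{OpenSect} lists some questions that we do not answer.

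We now give the definitions. Let $F\subset\R^d$ be non-empty and bounded, and let $N(E,r)$ be the least number of closed balls of radius $r$ that cover $E$. The \emph{Assouad dimension} $\dA F$ is the infimum of those $c$ for which
\[
N(B(x,R)\cap F,r)\leq C(R/r)^c
\]
holds for some $C>0$, all $x\in F$, and all $0<r<R$ with $R$ sufficiently small. The \emph{lower dimension} $\dL F$ is the supremum of those $c$ for which the reverse inequality holds in the same sense. For $\theta\in(0,1)$, the \emph{Assouad spectrum} and \emph{lower spectrum} are
\begin{align*}
\dA^\theta F&=\limsup_{R\to0}\,\sup_{x\in F}\frac{\log N(B(x,R)\cap F,R^{1/\theta})}{\log(R/R^{1/\theta})},\\
\dL^\theta F&=\liminf_{R\to0}\,\inf_{x\in F}\frac{\log N(B(x,R)\cap F,R^{1/\theta})}{\log(R/R^{1/\theta})}.
\end{align*}
The \emph{modified lower dimension} and \emph{modified lower spectrum} are
\[
\dML F=\sup_{\emptyset\neq E\subseteq F}\dL E,\qquad \dML^\theta F=\sup_{\emptyset\neq E\subseteq F}\dL^\theta E.
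\]

\section{Notation and preliminaries}

Logarithms are to base $2$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on fixed parameters such as $d$, $\theta$ and the H\"older exponents, but never on points, scales or generations. We write $\wedge$ and $\vee$ for minimum and maximum.

A \emph{profile} is a function $f:(0,1]\to[0,\infty)$ with $f(1)=0$. A set $F$ has three profiles, given for $\theta<1$ by
\[
a_F(\theta)=(1-\theta)\dA^\theta F,\quad l_F(\theta)=(1-\theta)\dL^\theta F,\quad m_F(\theta)=(1-\theta)\dML^\theta F.
\]
For a number $c$ we write $\bar c$ for the function $\theta\mapsto c(1-\theta)$. For a profile $f$ and $u,v>0$ we put
\[
f[v,u]=uf(v/u)\quad\text{if }v\leq u,\qquad f[v,u]=0\quad\text{if }v>u.
\]
One should think of $f[v,u]$ as the logarithm of the number of $2^{-u}$-balls needed to cover a $2^{-v}$-ball. Note that $\bar c[v,u]=c(u-v)$ for $v\leq u$. If $(v,w,u)=(\lambda\theta,\theta,1)$, then $f[w,u]=f(\theta)$ and $f[v,u]-f[v,w]=f(\lambda\theta)-\theta f(\lambda)$, and we pass between the two notations freely.

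Let $\cA_d$ be the class of non-increasing profiles $a\leq\bar d$ such that
\begin{equation}\label{Aclass}
a[v,u]\leq a[v,w]+a[w,u]\qquad(v\leq w\leq u).
\end{equation}
Given a profile $a$, let $\cL(a)$ be the class of profiles $f$ such that
\begin{equation}\label{Lclass}
f[w,u]\leq f[v,u]-f[v,w]\leq a[w,u]\qquad(v\leq w\leq u).
\end{equation}
We call the first inequality in \eqref{Lclass} \emph{superadditivity}. Taking $v=w$ shows that $f\leq a$ for $f\in\cL(a)$.

If $f\in\cA_d\cup\cL(\bar d)$, then $f[v,u]$ is non-increasing in $v$, and is non-decreasing and $d$-Lipschitz in $u$. Since $f(\theta)=\theta f[1,1/\theta]$, these profiles are equicontinuous on compact subsets of $(0,1]$. By monotonicity, \eqref{Aclass} holds for all $u,v,w>0$, in any order, when $a\in\cA_d$.

By \cite[Propositions 3.1 and 3.9]{FY} and the definitions, for all $\theta\in(0,1)$,
\begin{equation}\label{known}
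\begin{gathered}
\dL F\leq\dL^\theta F\leq\dML^\theta F,\qquad \dL F\leq \dML F\leq\dML^\theta F,\\
\dML^\theta F\leq\lbd F\leq\ubd F\leq\dA^\theta F\leq\dA F\leq d,
\end{gathered}
\end{equation}
where $\lbd$ and $\ubd$ are the lower and upper box dimensions. Moreover, $\dA^\theta F\to\ubd F$ as $\theta\to0$, see \cite[Corollary 3.2]{FY}. The upper box dimension is thus determined by $a_F$ and need not be listed separately.

\section{Joint bounds and the classification theorem}

The following is our main result.

\begin{thm}\label{main}
Let $l,m,a$ be profiles and let $s,s_*,b,t$ be real numbers. There is a non-empty compact set $F\subset\R^d$ with
\begin{gather*}
l_F=l,\qquad m_F=m,\qquad a_F=a,\\
\dL F=s,\qquad\dML F=s_*,\qquad\lbd F=b,\qquad\dA F=t
\end{gather*}
if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] $0\leq s\leq s_*$, \ $t\leq d$, \ $\bar s\leq l\leq m$, \ and \ $\bar s_*\leq m\leq\bar b\leq a\leq\bar t$.
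\item[(C2)] The profile $a$ is non-increasing and, for all $\lambda,\theta\in(0,1]$,
\[
l(\theta)\leq a(\lambda\theta)-\theta a(\lambda)\leq a(\theta).
\]
\item[(C3)] We have $l\in\cL(a)$, that is, for all $\lambda,\theta\in(0,1]$,
\[
l(\theta)\leq l(\lambda\theta)-\theta l(\lambda)\leq a(\theta).
\]
\item[(C4)] The profile $m$ is the pointwise supremum of a non-empty subset of $\cL(a)$.
\end{enumerate}
\end{thm}

We prove sufficiency in Section \ref{ConstrSect}. Necessity does not require compactness.

\begin{prop}\label{nec}
The profiles and dimensions of any non-empty bounded set $F\subset\R^d$ satisfy \textup{(C1)--(C4)}.
\end{prop}

\begin{proof}
Condition (C1) is \eqref{known}. Write $N_x(v,u)=N(B(x,2^{-v})\cap F,2^{-u})$, and let $U(v,u)$ and $V(v,u)$ be the supremum and infimum of $\log N_x(v,u)$ over $x\in F$. For $0<v\leq u$,
\begin{equation}\label{UV}
a_F[v,u]=\limsup_{T\to\infty}\frac{U(Tv,Tu)}{T},\qquad l_F[v,u]=\liminf_{T\to\infty}\frac{V(Tv,Tu)}{T}.
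\end{equation}
A bounded change in the second argument changes $U$ and $V$ by a bounded amount. Substituting $T-1/v$ for $T$ therefore shows that \eqref{UV} remains true with $Tv-1$ in place of $Tv$. Since $U$ is non-increasing in its first argument, $a_F$ is non-increasing.

Let $v\leq w\leq u$ and $x\in F$, and let $P$ be a maximal $2^{-w}$-separated subset of $B(x,2^{-v})\cap F$. Then $\#P\asymp N_x(v,w)$. The balls $B(y,2^{-w})$ with $y\in P$ cover $B(x,2^{-v})\cap F$ and lie in $B(x,2^{1-v})$, and any ball of radius $2^{-u}$ meets $O(1)$ of them. Hence
\[
N_x(v,u)\leq\sum_{y\in P}N_y(w,u)\lesssim N_x(v-1,u).
\]
It follows that, up to additive constants,
\begin{align*}
U(v,u)&\leq U(v,w)+U(w,u),& U(v-1,u)&\geq U(v,w)+V(w,u),\\
V(v,u)&\leq V(v,w)+U(w,u),& V(v-1,u)&\geq V(v,w)+V(w,u).
\end{align*}
Replace $(v,w,u)$ by $(Tv,Tw,Tu)$ and divide by $T$. Taking upper limits in the first row gives (C2), and taking lower limits in the second gives (C3). Finally, (C3) applied to a non-empty set $E\subseteq F$ gives $l_E\in\cL(a_E)\subseteq\cL(a_F)$, which proves (C4).
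\end{proof}

Condition (C4) can also be written as a system of linear inequalities. In particular, the attainable tuples in Theorem \ref{main} form a convex set.

\begin{lma}\label{chain}
Let $a$ and $m$ be profiles. For $\theta\in(0,1)$ and $x,y>0$ put $G_\theta(x,y)=m[x,y]$ if $y=x/\theta$, and $G_\theta(x,y)=-a[y,x]$ otherwise. Then \textup{(C4)} holds if and only if
\begin{equation}\label{chaineq}
\sum_{j=1}^nG_\theta(x_{j-1},x_j)\leq m[x_0,x_n]
\end{equation}
for all $\theta\in(0,1)$, $n\geq1$, $x_0>0$ and $x_1,\dots,x_n\in[x_0,\infty)$.
\end{lma}

\begin{proof}
Assume (C4), let $\varepsilon>0$, and choose $f\in\cL(a)$ with $f\leq m$ and $f(\theta)\geq m(\theta)-\varepsilon$. For $x,y\geq x_0$, \eqref{Lclass} gives
\[
f[x_0,y]-f[x_0,x]\geq G_\theta(x,y)-\varepsilon y.
\]
Summing along the sequence and letting $\varepsilon\to0$ gives \eqref{chaineq}.

Conversely, fix $\theta$. For $v\leq u$ let $f[v,u]$ be the supremum of the left side of \eqref{chaineq} over sequences in $[v,\infty)$ that run from $v$ to $u$. This is homogeneous of degree one and lies in $[0,m[v,u]]$, so it defines a profile $f\leq m$. The sequence $(\theta,1)$ shows that $f(\theta)=m(\theta)$. Concatenating sequences shows that $f$ is superadditive, and appending a step from $u$ down to $w$ gives $f[v,w]\geq f[v,u]-a[w,u]$. Thus $f\in\cL(a)$, and (C4) follows since $\theta$ was arbitrary.
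\end{proof}

\begin{cor}\label{pairs}
Profiles $l$ and $a$ are equal to $l_F$ and $a_F$ for some non-empty compact set $F\subset\R^d$ if and only if $a\leq\bar d$ and \textup{(C2)} and \textup{(C3)} hold.
\end{cor}

\begin{proof}
Let $b=\lim_{\lambda\to0}a(\lambda)$. Letting $\lambda\to0$ in (C2) gives $l\leq\bar b\leq a$. Now apply Theorem \ref{main} with $m=l$, $s=s_*=0$ and $t=d$.
\end{proof}

Taking $l=0$ shows that the Assouad profiles are exactly the members of $\cA_d$, which is Rutar's theorem \cite{R}. Taking $a=\bar d$ shows that the lower profiles are exactly the members of $\cL(\bar d)$, which is the classification of lower spectra in \cite{BCRW}. These two theorems together with \eqref{known} do not suffice to describe the pairs.

\begin{example}
Let $d=1$ and $a(\theta)=\frac{1-\theta}{2}\vee\left(\frac14\wedge(1-\theta)\right)$. This is the Assouad profile of the union of $\{n^{-3}:n\in\mathbb N\}$ and an Ahlfors regular set of dimension $1/2$, see \cite[Section 6]{FY}. The corresponding spectrum is at least $1/2$ everywhere, so \eqref{known} allows it to be paired with the constant lower spectrum $1/2$. However, $a=1/4$ on $[1/2,3/4]$. Taking $\lambda=3/4$ in \textup{(C2)} shows that every set with $a_F=a$ has $\dL^\theta F\leq1/4$ for all $\theta\in[2/3,1)$.
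\end{example}

\begin{example}
If $\dL F\geq s$, then \textup{(C2)} shows that
\[
\theta\mapsto\frac{1-\theta}{\theta}\left(\dA^\theta F-s\right)
\]
is non-increasing. This applies with $s=1$ to every connected set with more than one point. For the polynomial spirals $\{x^{-p}e^{ix}:x>1\}$ with $p\geq1$, the formula in \cite{Fspiral} shows that this function is constant on $(0,p/(1+p)]$, so these spirals are extremal there.
\end{example}

\section{A set with prescribed spectra}\label{ConstrSect}

\subsection{Trees of cubes}

For $k\geq1$ let $n_k=k(k+7)/2$ and $r_k=2^{-n_k}$, so that $n_{k+1}-n_k=k+4$. We \emph{subdivide} a closed cube $Q$ of side $r_k$ with \emph{slope} $\sigma\in[0,d]$ in $k+4$ steps, each of which halves the side length.

In step $1$ we replace $Q$ by the concentric cube of half the side. In each later step we cut every current cube into $2^d$ congruent cubes and keep some of them. In steps $2$, $3$ and $4$ we keep two from each, which leaves eight cubes, called the \emph{blocks} of $Q$. In step $4+i$, for $1\leq i\leq k$, we keep $2^{\lfloor\sigma i\rfloor-\lfloor\sigma(i-1)\rfloor}\leq2^d$ from each. Each block then contains $2^{\lfloor\sigma k\rfloor}$ cubes of side $r_{k+1}$, and these are the \emph{children} of $Q$.

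Start with one cube of side $r_1$ and subdivide repeatedly, with a slope that may vary from cube to cube. The cubes of side $r_k$ form \emph{generation} $k$. Let $F$ be the compact set of points that lie in a cube of every generation. Because of step $1$, each $x\in F$ lies in exactly one cube $Q_k(x)$ of generation $k$, and
\begin{equation}\label{sep}
B(x,r_k/5)\subseteq Q_k(x)\subseteq B(x,\sqrt d\,r_k).
\end{equation}
For $E\subseteq F$ and a cube $Q$ of generation $p\leq q$, let $D_E(Q,q)$ be the number of descendants of $Q$ in generation $q$ that meet $E$. By \eqref{sep}, $D_E(Q,q)\asymp N(Q\cap E,r_q)$.

\begin{lma}\label{tree}
\hspace{1mm}
\begin{enumerate}
\item If every slope lies in $[s,t]$, then $s\leq\dL F\leq\dA F\leq t$. The same is true if only one block of each cube is retained.
\item Let $\theta\in(0,1)$, $q(p)=\lfloor p/\sqrt\theta\rfloor$ and $\emptyset\neq E\subseteq F$. Then $n_p/n_{q(p)}\to\theta$, and
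\begin{align*}
a_E(\theta)&=\limsup_{p\to\infty}\,\max_Q\frac{\log D_E(Q,q(p))}{n_{q(p)}},\\
l_E(\theta)&=\liminf_{p\to\infty}\,\min_Q\frac{\log D_E(Q,q(p))}{n_{q(p)}},
\end{align*}
where $Q$ ranges over the cubes of generation $p$ that meet $E$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Consider all the cubes that occur, including those at intermediate steps. Cubes of equal side have disjoint interiors, and each contains a point of $F$. For integers $n<n'$, the interval $[n,n']$ meets $J=O(\sqrt{n'-n})$ of the intervals $[n_k,n_{k+1}]$. Splitting at the points $n_k$, we see that a cube of side $2^{-n}$ contains between $2^{s(n'-n)-O(J)}$ and $2^{t(n'-n)+O(J)}$ cubes of side $2^{-n'}$. A small ball centred in $F$ contains one cube of comparable size and meets $O(1)$ such cubes. The claim follows because $J=o(n'-n)$.

(2) We have $n_{q(p)}=n_p/\theta+O(p)$. Suppose $r_{p+1}<R\leq r_p$ with $p$ large, and let $x\in E$. By \eqref{sep}, $Q_{p+2}(x)\subseteq B(x,R)\subseteq Q_{p-1}(x)$. Both $r_{q(p+2)}$ and $r_{q(p-1)}$ are within a factor $2^{O(p)}$ of $R^{1/\theta}$, and changing the covering radius by such a factor changes covering numbers by a factor $2^{O(p)}$. Hence $\log N(B(x,R)\cap E,R^{1/\theta})$ lies between
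\[
\log D_E(Q_{p+2}(x),q(p+2))-O(p)\quad\text{and}\quad\log D_E(Q_{p-1}(x),q(p-1))+O(p).
\]
Take the supremum or infimum over $x\in E$, and use $p=o(n_p)$.
\end{proof}

\subsection{The construction}

Assume (C1)--(C4). By equicontinuity we may choose $f_2,f_3,\ldots\in\cL(a)$ with $\sup_if_i=m$. Let $\mathcal J=\{2^{3^i}:i\geq0\}$.

Each cube receives a \emph{state}, which determines its slope and the states of its children. A state is either $\mathsf S$ (the spine), or $\mathsf R$ (the regular part), or a pair $(\tau,j)$. Here $j\geq2$ is the generation in which the state was created, and $\tau$ is one of the symbols $\mathsf A$, $\mathsf B$, $\mathsf L$, $\mathsf M_2,\mathsf M_3,\dots$, which carry the profiles
\[
f_{\mathsf A}=a,\qquad f_{\mathsf B}=\bar b,\qquad f_{\mathsf L}=l,\qquad f_{\mathsf M_i}=f_i.
\]
The \emph{type} of a cube is $\mathsf S$, $\mathsf R$ or $\tau$, respectively. A cube of generation $j$ with state $(\tau,j)$ is \emph{fresh}. By (C1)--(C3), each of these profiles satisfies
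\begin{equation}\label{incr}
0\leq f_\tau[v,u]-f_\tau[v,w]\leq a[w,u]\leq t(u-w)\qquad(v\leq w\leq u).
\end{equation}
The \emph{increment} of a cube of generation $k$ with state $(\tau,j)$ is
\[
\omega=f_\tau[n_j,n_{k+1}]-f_\tau[n_j,n_k]\in[0,t(k+4)].
\]
We set $\omega=s_*(k+4)$ for state $\mathsf R$, and $\omega=0$ for state $\mathsf S$.

The cube of generation $1$ has state $\mathsf S$. A cube of generation $k$ is treated as follows.
\begin{itemize}
\item \emph{State $\mathsf S$.} The slope is $t$. One child receives each of the states $\mathsf S$, $\mathsf R$, $(\mathsf B,k+1)$ and $(\mathsf M_{k+1},k+1)$. If $k+1\in\mathcal J$, one more child receives $(\mathsf A,k+1)$.
\item \emph{State $\mathsf R$.} The slope is $s_*$. The children in the first block receive the state $\mathsf R$.
\item \emph{State $(\tau,j)$.} Put $\rho=0$ if the cube is fresh, and $\rho=\omega/(k+4)$ otherwise. The slope is $s\vee\rho$. If $k<j^2$, then $2^{\lfloor\rho k\rfloor}$ children in the first block inherit the state $(\tau,j)$. If $\tau=\mathsf M_i$, then one child in the second block receives $(\mathsf M_i,k+1)$.
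\item In every case, all remaining children receive the state $(\mathsf L,k+1)$.
\end{itemize}
Let $F$ be the resulting set. We record four consequences of the rules. All slopes lie in $[s,t]$, and fresh cubes have slope $s$. Every cube has a fresh child of type $\mathsf L$. The state $(\tau,j)$ does not occur after generation $j^2$. Finally, along a nested sequence of cubes the type changes at most twice, since every change is either from $\mathsf S$ or to $\mathsf L$, no change is to $\mathsf S$, and no change is from $\mathsf L$.

\begin{lma}\label{count}
Let $p\leq q$.
\begin{enumerate}
\item If $q\leq p^2$, a fresh cube of generation $p$ and type $\tau$ has at least $2^{f_\tau[n_p,n_q]-O(q)}$ descendants of type $\tau$ in generation $q$.
\item If $\tau$ is $\mathsf L$ or $\mathsf M_i$, a fresh cube of generation $p$ and type $\tau$ has at most $2^{f_\tau[n_p,n_q]+O(q)}$ descendants of type $\tau$ in generation $q$.
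\item Any cube of generation $p$ has at most $2^{a[n_p,n_q]+O(q)}$ descendants in generation $q$.
\item If $q\in\mathcal J$, there are at most $2^{bn_q+O(q^{4/3})}$ cubes in generation $q$.
\end{enumerate}
\end{lma}

\begin{proof}
For (1), count the descendants with state $(\tau,p)$. The step from generation $k$ to $k+1$ multiplies their number by $2^{\lfloor\rho k\rfloor}$. For $k>p$ we have $\lfloor\rho k\rfloor\geq\omega-4d-1$, and for $k=p$ we have $\omega=O(p)$. The increments sum to $f_\tau[n_p,n_q]$, which proves (1).

For the upper bounds, fix a cube $Q$ of generation $p$. The \emph{itinerary} of a descendant in generation $q$ is the sequence of states in generations $p,\dots,q$ of the cubes containing it. The children of any cube have at most six different states, so there are at most $6^q$ itineraries.

A cube with increment $\omega$ has at most $8\cdot2^\omega$ children of its own type. This is immediate from the rules except for type $\mathsf L$. In that case superadditivity and (C1) give $\omega\geq l[n_k,n_{k+1}]\geq s(k+4)$, so the slope is at most $\omega/(k+4)$, and the bound holds for the total number of children. At each of the at most two steps where the type changes, we use the trivial bound $8\cdot2^{dq}$.

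Divide an itinerary into maximal \emph{runs} of constant type. If a run occupies generations $p',\dots,q'$, define its \emph{weight} as the sum of the increments in generations $p',\dots,q'-1$. We have shown that at most $2^{W+O(q)}$ descendants follow a given itinerary, where $W$ is the total weight of its runs. It remains to bound $W$.

Runs of type $\mathsf S$ have weight $0$, and runs of type $\mathsf R$ have weight $s_*(n_{q'}-n_{p'})$. Consider a run that begins in state $(\tau,j)$, and let $j_1<\dots<j_h$ be the later generations of the run in which the cube is fresh. If $h=0$, its weight is
\begin{equation}\label{run}
f_\tau[n_j,n_{q'}]-f_\tau[n_j,n_{p'}].
\end{equation}
If $h\geq1$, then $\tau$ is $\mathsf L$ or $\mathsf M_i$, and the weight is
\[
f_\tau[n_j,n_{j_1}]+f_\tau[n_{j_1},n_{j_2}]+\dots+f_\tau[n_{j_h},n_{q'}]-f_\tau[n_j,n_{p'}].
\]
By superadditivity this is at most \eqref{run}. In particular, a run that begins with a fresh cube has weight at most $f_\tau[n_{p'},n_{q'}]$, and (2) follows. Moreover, by \eqref{incr} and (C1), every run has weight at most $a[n_{p'},n_{q'}]$.

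To prove (3), discard an initial run of type $\mathsf S$, if there is one. If anything remains, it is a run over some generations $p',\dots,q'$, possibly followed by a run of type $\mathsf L$ that begins with a fresh cube in generation $q'+1$. The left inequality in (C2) and the monotonicity of $l$ and $a$ now give
\[
W\leq a[n_{p'},n_{q'}]+l[n_{q'},n_q]\leq a[n_{p'},n_q]\leq a[n_p,n_q].
\]

For (4), take $p=1$, so that every run with a state $(\tau,j)$ begins with a fresh cube. Since $\bar s_*$, $l$ and all $f_i$ are at most $\bar b$, the runs of types other than $\mathsf A$ have total weight at most $bn_q$. A run of type $\mathsf A$ with positive weight begins in a generation $j\in\mathcal J$ with $j<q$, and hence $j\leq q^{1/3}$. It ends by generation $j^2$, so its weight is at most $dn_{j^2}=O(q^{4/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{nec}, it suffices to check that the set $F$ just constructed has the prescribed profiles and dimensions. We use Lemma \ref{tree}(2) throughout, along with the continuity of the profiles and the facts that $q=o(n_q)$ and that $q(p)\leq p^2$ for large $p$.

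\emph{The Assouad spectrum and dimension.} Lemma \ref{count}(3) gives $a_F\leq a$. There is a fresh cube of type $\mathsf A$ in every generation in $\mathcal J$, so Lemma \ref{count}(1) gives $a_F\geq a$. By Lemma \ref{tree}(1), $\dA F\leq t$. The spine cube of generation $k$ has $8\cdot2^{\lfloor tk\rfloor}$ children and $r_k/r_{k+1}=2^{k+4}$, so $\dA F\geq t$.

\emph{The lower spectrum.} Every cube $Q$ of generation $p$ has a fresh child of type $\mathsf L$. Hence, for large $p$,
\[
\log D_F(Q,q(p))\geq l[n_{p+1},n_{q(p)}]-O(p),
\]
and so $l_F\geq l$. Every generation after the first contains a fresh cube of type $\mathsf L$, and all its descendants have type $\mathsf L$. Thus Lemma \ref{count}(2) gives $l_F\leq l$.

\emph{The lower box dimension.} Lemma \ref{count}(4) gives $\lbd F\leq b$. For large $q$, apply Lemma \ref{count}(1) to the fresh cube of type $\mathsf B$ in generation $\lceil\sqrt q\,\rceil$. This produces at least $2^{bn_q-O(q)}$ cubes in generation $q$. Since $n_{q+1}/n_q\to1$, we obtain $\lbd F\geq b$.

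\emph{Lower bounds from subsets.} For a cube $Q$ of type $\mathsf R$, let $F_Q$ consist of those $x\in F\cap Q$ for which all later cubes $Q_k(x)$ have type $\mathsf R$. Lemma \ref{tree}(1), applied from $Q$ onwards, gives $\dL F_Q=\dA F_Q=s_*$. Hence $\dML F\geq s_*$.

Let $E_i$ consist of those $x\in F$ for which $Q_k(x)$ has type $\mathsf M_i$ for all $k\geq i$. Every cube of type $\mathsf M_i$ has a fresh child of type $\mathsf M_i$, and in particular meets $E_i$. The argument used for the lower spectrum therefore gives $l_{E_i}\geq f_i$. Hence $m_F\geq\sup_if_i=m$.

\emph{Upper bounds for all subsets.} Let $\emptyset\neq E\subseteq F$. We show that $l_E\leq m$ and $\dL E\leq s_*$, and we may assume that $E$ has more than one point. For each $x\in F$ the type of $Q_k(x)$ is eventually constant. The eventual type cannot be $\mathsf A$ or $\mathsf B$, since these states expire and are not renewed, and it is $\mathsf S$ for only one point.

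Choose $x\in E$ with eventual type $\tau\neq\mathsf S$, and choose it with $\tau=\mathsf L$ if this is possible. Fix $p$ such that $Q_p(x)$ has type $\tau$. Then every descendant of $Q_p(x)$ that meets $E$ has type $\tau$. This is automatic if $\tau=\mathsf L$. Otherwise the only other possible type is $\mathsf L$, and by the choice of $x$ no cube of that type meets $E$.

If $\tau=\mathsf R$, then all small balls centred at $x$ meet $E$ only within $F_{Q_p(x)}$, which has Assouad dimension $s_*$. Thus $\dL E\leq s_*$ and $l_E\leq\bar s_*\leq m$.

If $\tau$ is $\mathsf L$ or $\mathsf M_i$, then $Q_k(x)$ is fresh for infinitely many $k\geq p$, because every state $(\tau,j)$ expires. For these $k$, Lemma \ref{count}(2) gives
\[
\log D_E(Q_k(x),q(k))\leq f_\tau[n_k,n_{q(k)}]+O(k),
\]
and so $l_E\leq f_\tau\leq m$. These cubes also have slope $s$, so \eqref{sep} gives $N(B(x,r_k/5)\cap E,r_{k+1})\lesssim2^{sk}$. Therefore $\dL E\leq s\leq s_*$.

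We conclude that $m_F=m$ and $\dML F=s_*$. For $E=F$ the last case applies with $\tau=\mathsf L$ and gives $\dL F\leq s$. The reverse inequality is in Lemma \ref{tree}(1). \qed

\section{The modified lower spectrum}

When no other spectrum is prescribed, the inequalities in Lemma \ref{chain} reduce to a much shorter list.

\begin{thm}\label{MLthm}
A profile $m$ equals $m_F$ for some non-empty compact set $F\subset\R^d$ if and only if $m\leq\bar d$ and
\begin{equation}\label{MLeq}
m(\lambda\theta^n)\geq\frac{1-\theta^n}{1-\theta}\,m(\theta)+\theta^n\max\left\{0,\ \frac\lambda\theta\,m(\theta)-d\left(\frac\lambda\theta-1\right)\right\}
\end{equation}
for all $\theta\in(0,1)$, $\lambda\in[\theta,1]$ and integers $n\geq0$.
\end{thm}

\begin{proof}
If $m=m_F$, then $m\leq\bar d$ and $m$ is a supremum of members of $\cL(\bar d)$. Apply Lemma \ref{chain} with $a=\bar d$ to the sequences
\[
(\lambda\theta^n,\theta^n,\theta^{n-1},\dots,1)\qquad\text{and}\qquad(\lambda\theta^n,\lambda\theta^{n-1},\theta^n,\theta^{n-1},\dots,1).
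\]
These give the two alternatives in \eqref{MLeq}.

For the converse, fix $\theta$, and put $\kappa=1/\theta$ and $c=m(\theta)/(1-\theta)\in[0,d]$. Define $\delta:[1,\infty)\to[0,\infty)$ by
\[
\delta(y)=c(y-1)\wedge(d-c)(\kappa-y)\quad(1\leq y\leq\kappa),\qquad\delta(\kappa y)=\delta(y).
\]
Then $\delta$ is continuous and piecewise linear, with slopes in $[c-d,c]$. For $v\leq u$ let
\begin{equation}\label{fdef}
f[v,u]=c(u-v)-v\,\delta(u/v).
\end{equation}
This vanishes at $u=v$ and has slopes in $[0,d]$ as a function of $u$. It therefore defines a profile that satisfies the second inequality in \eqref{Lclass} with $a=\bar d$.

Superadditivity of $f$ is equivalent to $\delta(xy)\leq\delta(x)+x\delta(y)$ for $x,y\geq1$, and by periodicity we may assume that $y\leq\kappa$. The bounds on the slopes of $\delta$ give
\[
\delta(xy)-\delta(x)\leq cx(y-1)\qquad\text{and}\qquad\delta(xy)-\delta(x\kappa)\leq(d-c)x(\kappa-y).
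\]
Since $\delta(x\kappa)=\delta(x)$, these are the required inequality. Thus $f\in\cL(\bar d)$.

Now $f(\theta)=m(\theta)$, and $f(\lambda\theta^n)=c(1-\lambda\theta^n)-\lambda\theta^n\delta(1/\lambda)$ equals the right side of \eqref{MLeq}. Hence $f\leq m$. As $\theta$ was arbitrary, (C4) holds with $a=\bar d$. Apply Theorem \ref{main} with $l=0$, $s=s_*=0$ and $b=t=d$.
\end{proof}

Every lower spectrum is a modified lower spectrum, since we may take $m=l$ in Theorem \ref{main}. The converse is false.

\begin{example}\label{MLex}
Let $d=1$, let $f$ be given by \eqref{fdef} with $\theta=c=1/2$, and let $m(\theta)=f(\theta)\vee\frac{1-\theta}{4}$. This is a maximum of two members of $\cL(\bar1)$, so $m=m_F$ for some compact $F\subset\R$. However,
\[
m[1,3/2]+m[3/2,3]=\tfrac18+\tfrac34>\tfrac34=m[1,3].
\]
Thus $m$ is not superadditive, and it is not the lower profile of any bounded set in any Euclidean space.
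\end{example}

\section{Sharp bi-H\"older distortion}

Let $0<\alpha\leq1\leq\beta$. We call $S$ an \emph{$(\alpha,\beta)$-map} if
\[
|x-y|^\beta\lesssim|S(x)-S(y)|\lesssim|x-y|^\alpha
\]
on its domain, which is always a bounded set. Fraser and Yu \cite[Proposition 4.7]{FY} proved that the pairs $(f,f')=(a_F,a_{S(F)})$ and $(f,f')=(l_F,l_{S(F)})$ then satisfy
\begin{equation}\label{H}
f[v/\alpha,u/\beta]\leq f'[v,u]\leq f[v/\beta,u/\alpha]\qquad(0<v\leq u).
\end{equation}
This condition is unchanged if we replace $(f,f',\alpha,\beta)$ by $(f',f,1/\beta,1/\alpha)$. We show that there is no further obstruction.

\begin{thm}\label{holder}
Let $f,f'$ be profiles and let $0<\alpha\leq1\leq\beta$.
\begin{enumerate}
\item There are a non-empty compact set $F\subset\R^d$ and an $(\alpha,\beta)$-map $S:F\to\R^d$ with $a_F=f$ and $a_{S(F)}=f'$ if and only if $f,f'\in\cA_d$ and \eqref{H} holds.
\item There are such $F$ and $S$ with $l_F=f$ and $l_{S(F)}=f'$ if and only if $f,f'\in\cL(\bar d)$ and \eqref{H} holds.
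\end{enumerate}
In both cases we can take $F\subseteq[0,1]^d$ and let $S$ be an $(\alpha,\beta)$-map of $[0,1]^d$ onto itself. In case \textup{(1)} we can also arrange that each of $F$ and $S(F)$ has Assouad dimension equal to the supremum of its Assouad spectrum.
\end{thm}

We prove this in Section \ref{HolderProof}. First we deduce the optimal distortion bounds. For $a\in\cA_d$ put
\[
t_0=\sup_{0<\theta<1}\frac{a(\theta)}{\beta-\alpha\theta}\leq d,
\]
and for $c\in[t_0,d]$ define a profile $a_c$ by
\[
a_c[v,u]=c(u-v)\ \wedge\min_{v\leq w\leq w'\leq u}\Big(c(w-v)+a[w/\beta,w'/\alpha]+c(u-w')\Big).
\]

\begin{cor}\label{optimal}
Suppose that $a_F=a$, that $S:F\to\R^d$ is an $(\alpha,\beta)$-map, and that $\dA S(F)\leq c\leq d$. Then $c\geq t_0$ and $a_{S(F)}\leq a_c$. Conversely, for every $a\in\cA_d$ and $c\in[t_0,d]$ there are $F$ and $S$ with $a_F=a$, $a_{S(F)}=a_c$ and $\dA S(F)\leq c$.

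In particular, among sets with $a_F=a$, the least possible value of $\dA S(F)$ is $t_0$, and the largest possible profile $a_{S(F)}$ is $a_d$.
\end{cor}

The bound in \cite[Theorem 4.11]{FY} assumes that the spectrum reaches $\dA F$, and it is the term of the supremum $t_0$ at the first parameter where this happens. The inequality $\dA S(F)\geq t_0$ follows quickly from \eqref{H}; the new point is that it is attained for every spectrum.

\begin{proof}
The condition $c\geq t_0$ is equivalent to
\begin{equation}\label{t0}
a[v/\alpha,u/\beta]\leq c(u-v)\qquad(v\leq u).
\end{equation}
The first assertion therefore follows from \eqref{H}, \eqref{Aclass} and $a_{S(F)}\leq\bar c$.

For the converse we check the hypotheses of Theorem \ref{holder}(1). Clearly $a_c\leq\bar c$, and the choice $(w,w')=(v,u)$ gives the upper bound in \eqref{H}. The lower bound follows from \eqref{t0} and
\[
a[v/\alpha,u/\beta]\leq a[v/\alpha,w/\beta]+a[w/\beta,w'/\alpha]+a[w'/\alpha,u/\beta].
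\]
If $v$ increases to $\tilde v$, we may replace $w$ by $w\vee\tilde v$ when $\tilde v\leq w'$, and otherwise use the term $c(u-\tilde v)$. Hence $a_c$ is non-increasing.

To verify \eqref{Aclass}, add the minimising expressions for two adjacent intervals. If at most one of them involves $a$, the sum is a competitor for the union of the intervals. If both do, with parameters $w_1\leq w_1'\leq w_2\leq w_2'$, then \eqref{t0} and \eqref{Aclass} give
\[
a[w_1/\beta,w_1'/\alpha]+c(w_2-w_1')+a[w_2/\beta,w_2'/\alpha]\geq a[w_1/\beta,w_2'/\alpha],
\]
so the sum dominates a competitor.
\end{proof}

\subsection{Pairs of Cantor sets}

A \emph{growth function starting at $v>0$} is a non-decreasing $1$-Lipschitz function $g:\R\to[0,\infty)$ that vanishes on $(-\infty,v]$.

\begin{lma}\label{cantor}
Suppose that $\alpha<\beta$, and let $g,g'$ be growth functions starting at $v,v'$ such that
\begin{equation}\label{sandwich}
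g(u/\beta)\leq g'(u)\leq g(u/\alpha)\qquad(u>0).
\end{equation}
Then there are non-empty compact sets $K\subseteq[0,2^{-v}]$ and $K'\subseteq[0,2^{-v'}]$, and an increasing $(\alpha,\beta)$-map of $K$ onto $K'$, such that for $x\in K$ and $1\leq w\leq u$,
\begin{equation}\label{cover}
\log N(B(x,2^{-w})\cap K,2^{-u})=g(u)-g(w)+O(\sqrt u).
\end{equation}
If $g$ is $c$-Lipschitz, the left side is also at most $c(u-w)+O(1)$. The same statements hold for $K'$ and $g'$. All implicit constants depend only on $\alpha$ and $\beta$.
\end{lma}

\begin{proof}
For integers $k\geq1$ let $u_k=\min\{u:g(u)\geq k\}$, and define $u_k'$ similarly. By \eqref{sandwich} these exist for the same set of indices, which may be finite or empty, and $\alpha u_k\leq u_k'\leq\beta u_k$. The Lipschitz condition gives $u_{k+1}\geq u_k+1$ and $u_k\geq v+k$, and likewise for $u_k'$. Let $\gamma=(\alpha+\beta)/2$ and
\[
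\xi_k=2^{-u_k-\sqrt k},\qquad\xi_k'=2^{-u_k'-\gamma\sqrt k}.
\]
Let $K$ and $K'$ be the sets of sums $\sum_k\varepsilon_k\xi_k$ and $\sum_k\varepsilon_k\xi_k'$ with digits $\varepsilon_k\in\{0,1\}$, and let $S$ match the points with the same digits.

We have
\[
\sum_{j>k}\xi_j\leq2^{-(\sqrt{k+1}-\sqrt k)}\xi_k,
\]
and a similar estimate holds for $\xi'_k$. Both sets are therefore ordered lexicographically by their digits, so $S$ is increasing. Moreover, if the digits of $x$ and $y$ first differ at index $k$, then
\[
\xi_k/\sqrt k\lesssim|x-y|\leq2\xi_k,\qquad\xi_k'/\sqrt k\lesssim|S(x)-S(y)|\leq2\xi_k'.
\]
Since
\[
2^{(\beta-\gamma)\sqrt k}\,\xi_k^\beta\leq\xi_k'\leq2^{-(\gamma-\alpha)\sqrt k}\,\xi_k^\alpha,
\]
and the exponential factors absorb the powers of $\sqrt k$, $S$ is an $(\alpha,\beta)$-map.

Fixing the first $k$ digits divides $K$ into $2^k$ cylinders. Each has diameter at most $2\xi_{k+1}$, or is a single point if $k$ is the last index, and their left endpoints are $\xi_k$-separated. Let $h(u)$ be the number of indices with $\xi_k\geq2^{-u}$. A ball $B(x,2^{-w})$ with $x\in K$ meets $O(1)$ cylinders of depth $h(w)$, and it contains a cylinder of depth $h(w)+1$ if that depth exists. Hence the left side of \eqref{cover} is $h(u)-h(w)+O(1)$.

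Since $k\leq u_k$, we have $\lfloor g(u-\sqrt u)\rfloor\leq h(u)\leq g(u)$, which proves \eqref{cover}. If $g$ is $c$-Lipschitz, then $c(u_{k+1}-u_k)\geq1$, and so $h(u)-h(w)\leq1+c(u-w)$. The argument for $K'$ is the same, with $\gamma\sqrt u$ in place of $\sqrt u$.
\end{proof}

\subsection{Proof of Theorem \ref{holder}}\label{HolderProof}

Necessity follows from Proposition \ref{nec} and \eqref{H}. If $\alpha=\beta=1$, then \eqref{H} says that $f=f'$, and Theorem \ref{main} applies with $S$ the identity. We therefore assume that $\alpha<\beta$.

We may also assume that $d=1$. Indeed, we can solve the problem for $f/d$ and $f'/d$ and then pass to $F^d$ and $S\times\dots\times S$. The product map is again an $(\alpha,\beta)$-map. Passing to $F^d$ multiplies both spectra by $d$, see \cite[Proposition 4.5]{FY}, and $\dA F^d\leq d\dA F$.

\emph{Step 1: growth functions.} Let $v_n=2n/\alpha$ for $n\geq1$, and let $g_n(u)=f[v_n,u]$, extended by zero to $u\leq0$. Put $v_n'=\alpha v_n$ in case (1) and $v_n'=\beta v_n$ in case (2). Let $g_n'(u)=0$ for $u\leq v_n'$, and for $u\geq v_n'$ let
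\[
g_n'(u)=\begin{cases}
\displaystyle\min_{v_n'\leq w\leq u}\big(g_n(w/\alpha)+f'[w,u]\big)&\text{in case (1)},\\[3mm]
\displaystyle\max_{v_n'\leq w\leq u}\big(g_n(w/\beta)+f'[w,u]\big)&\text{in case (2)}.
\end{cases}
\]
We check \eqref{sandwich}, which is trivial for $u\leq v_n'$. In both cases one of the two inequalities follows by taking $w=u$. For the other, \eqref{H} gives
\begin{align*}
f'[w,u]&\geq f[w/\alpha,u/\beta]\geq g_n(u/\beta)-g_n(w/\alpha)&&\text{in case (1)},\\
f'[w,u]&\leq f[w/\beta,u/\alpha]\leq g_n(u/\alpha)-g_n(w/\beta)&&\text{in case (2)}.
\end{align*}

Next we claim that for $v_n'\leq u_1\leq u_2$,
\begin{align}
0&\leq g_n'(u_2)-g_n'(u_1)\leq f'[u_1,u_2]&&\text{in case (1)},\label{inc1}\\
f'[u_1,u_2]&\leq g_n'(u_2)-g_n'(u_1)\leq u_2-u_1&&\text{in case (2)}.\label{inc2}
\end{align}
The inequalities involving $f'$ follow by using the optimal $w$ for $u_1$ as a competitor for $u_2$, together with \eqref{Aclass} or superadditivity. For the other two, let $w$ be optimal for $u_2$. If $w\leq u_1$, use it as a competitor for $u_1$, recalling that $f'[w,\cdot\,]$ is non-decreasing and $1$-Lipschitz. If $w>u_1$, then in case (1)
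\[
g_n'(u_1)\leq g_n(u_1/\alpha)\leq g_n(w/\alpha)\leq g_n'(u_2),
\]
and in case (2)
\[
g_n'(u_2)\leq g_n(u_1/\beta)+(w-u_1)+(u_2-w)\leq g_n'(u_1)+u_2-u_1.
\]
This proves the claim. The analogues of \eqref{inc1} and \eqref{inc2} for $g_n$, $f$ and $v_n$ hold by \eqref{Aclass} and \eqref{Lclass}. In particular, $g_n$ and $g_n'$ are growth functions starting at $v_n$ and $v_n'$.

\emph{Step 2: gluing.} Let $K_n$ and $K_n'$ be given by Lemma \ref{cantor}, and put
\[
E=\{0\}\cup\bigcup_{n\geq1}(2^{-v_n}+K_n),\qquad E'=\{0\}\cup\bigcup_{n\geq1}(2^{-v_n'}+K_n').
\]
These are compact subsets of $[0,1/2]$, and we call the translates of $K_n$ and $K_n'$ their \emph{pieces}. Both $(v_n)$ and $(v_n')$ are arithmetic progressions with difference at least $2$. Hence the distance from a point of the $n$th piece to $0$, or to a point of a later piece, is comparable to $2^{-v_n}$ in $E$ and to $2^{-v_n'}$ in $E'$. Since $\alpha v_n\leq v_n'\leq\beta v_n$, the maps from Lemma \ref{cantor} combine to give an increasing $(\alpha,\beta)$-map of $E$ onto $E'$.

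\emph{Step 3: the spectra of $E$ and $E'$.} Let $1\leq w\leq u$. A ball of radius $2^{-w}$ meets $O(1+u-w)$ pieces of $E$ with $v_n\leq u$, and the pieces with $v_n>u$ lie in $[0,2^{1-u}]$. The same holds for $E'$.

In case (1), we have $g_n(u)-g_n(w)\leq f[w,u]$ for all $n$; for $w<v_n$ this uses the monotonicity of $f$. Thus \eqref{cover} and \eqref{UV} give $a_E\leq f$, and in the same way $a_{E'}\leq f'$. Applying \eqref{cover} to the $n$th piece with $w=v_n$ and $u=v_n/\theta$ gives $a_E\geq f$. If $f\leq\bar c$, then every $g_n$ is $c$-Lipschitz, and Lemma \ref{cantor} bounds the covering number of the ball by $O((1+u-w)2^{c(u-w)})$. Hence $\dA E\leq c$. Likewise $\dA E'\leq c$ whenever $f'\leq\bar c$.

In case (2), let $x\in E$ and let $w$ be large. If $x$ lies in a piece with $v_n\leq w$, then \eqref{cover} gives
\[
\log N(B(x,2^{-w})\cap E,2^{-u})\geq f[w,u]-O(\sqrt u).
\]
Otherwise $B(x,2^{-w})$ contains a whole piece with $w\leq v_n\leq w+O(1)$, and the same estimate holds with $f[v_n,u]$ in place of $f[w,u]$. Since $f$ is continuous, $l_E\geq f$. The same argument, using \eqref{inc2}, gives $l_{E'}\geq f'$. Finally, $B(0,2^{-w})$ meets only pieces with $v_n\geq w$, and for these $g_n(u)\leq f[w,u]$. Hence $l_E\leq f$.

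\emph{Step 4: symmetry and extension.} Apply Steps 1--3 to $(f',f,1/\beta,1/\alpha)$ and invert the resulting map. This gives a second increasing $(\alpha,\beta)$-map $\widetilde E\to\widetilde E'$. In case (1) we have $a_{\widetilde E}\leq f$ and $a_{\widetilde E'}=f'$, with the same bounds on the Assouad dimensions as in Step 3. In case (2) we have $l_{\widetilde E}\geq f$ and $l_{\widetilde E'}=f'$. Put
\[
F=\tfrac12E\cup\big(\tfrac12+\tfrac12\widetilde E\big),\qquad F'=\tfrac12E'\cup\big(\tfrac12+\tfrac12\widetilde E'\big).
\]
For a union of two sets at positive distance, the Assouad spectrum and dimension are the maxima of those of the parts, and the lower spectrum is the minimum, see \cite[Propositions 4.1 and 4.3]{FY} for the spectra. Thus $F$ and $F'$ have the required profiles and dimensions, and we have an increasing $(\alpha,\beta)$-map $S$ of $F$ onto $F'$ that fixes $0$.

Set $S(1)=1$, and extend $S$ affinely over each gap of $F\cup\{1\}$. The estimate $|I|^\beta\lesssim|S(I)|\lesssim|I|^\alpha$ holds for intervals $I$ with endpoints in $F\cup\{1\}$. It passes from a gap to its subintervals because $y^\beta\leq y\leq y^\alpha$ for $y\in[0,1]$. Any interval in $[0,1]$ splits into at most three intervals of these two kinds. Since $S$ is increasing, it is an $(\alpha,\beta)$-map of $[0,1]$ onto itself. \qed

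\section{Open problems and further work}\label{OpenSect}

Theorem \ref{main} does not include the Hausdorff and packing dimensions. These depend on the growth along individual infinite branches of the tree, which we have not tried to optimise.

\begin{ques}
Given a tuple satisfying \textup{(C1)--(C4)}, which Hausdorff and packing dimensions can a compact set realising it have?
\end{ques}

Theorem \ref{holder} treats the Assouad and lower spectra one at a time. The modified lower spectrum also satisfies \eqref{H}, but we have not proved a converse for it.

\begin{ques}
Which pairs $(m_F,m_{S(F)})$ occur for $(\alpha,\beta)$-maps $S$? More generally, what are the constraints on all six spectra of $F$ and $S(F)$ together?
\end{ques}

Finally, the sets in Section \ref{ConstrSect} are totally disconnected. Connectedness forces the lower dimension to be at least $1$, unless the set is a single point, and we do not know whether it forces anything more.

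\begin{ques}
If $d\geq2$ and $s\geq1$, can the set in Theorem \ref{main} always be chosen to be connected?
\end{ques}

\end{document}
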